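\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\newtheorem*{claim*}{Claim}
\newtheorem*{teo}{Main Theorem}
\newtheorem*{teoB}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\UU}{\mathbb U}
\newcommand{\JJ}{\mathcal J}
\newcommand{\GU}{G_{\mathcal U}}
\newcommand{\inv}{^{-1}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Cos}{\operatorname{Cos}}
\newcommand{\Tr}{\operatorname{Tr}}

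\begin{document}

\title{Higher cosets and complete type amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complete amalgamation problem of Martin-Pizarro and Palac\'in asks to prescribe the types of all ordered products of $n$ independent elements of a group. For definably amenable pairs satisfying Fubini, we give a necessary and sufficient condition, valid for every $n$ outside a single null set of types. For $n=2$ it is the compatibility of the cosets modulo the connected component. For larger $n$, cosets must be replaced by a finer invariant, related to the Gowers norm $U^n$. We determine the non-standard finite groups in which ordinary cosets suffice, and we obtain a removal lemma for finite products in sets of small tripling of arbitrary groups.
\end{abstract}

\maketitle

\section*{Introduction}

Given elements $a_1,\ldots,a_n$ of a group and a non-empty subset $F$ of $[n]=\{1,\ldots,n\}$, write $a_F$ for the product of the $a_i$ with $i$ in $F$, taken in increasing order. Configurations of this shape have a long history in additive combinatorics. The theorems of Schur and Hindman find them inside one color of any finite coloring of the positive integers. Gowers \cite[Theorem 5.3]{wG08} showed that in a sufficiently quasirandom finite group each $a_F$ can be placed in a prescribed dense set. In other groups there are obstructions, and one looks instead for structural statements. An example is Green's removal lemma for the equation $xy=z$ \cite{bG05}, which Kr\'al', Serra and Vena \cite{KSV09} extended to all finite groups.

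In model theory, the case $n=2$ goes back to Pillay, Scanlon and Wagner \cite[Proposition 2.2]{PSW98}. For a group $G$ definable in a simple theory, they proved that any three generic types over a model $M$ which are \emph{principal}, that is, concentrated on $G^{00}_M$, are the types of $a$, $b$ and $ab$ for some independent pair $(a,b)$. Hrushovski's stabilizer theorem \cite{eH12} showed that an invariant measure can take over much of the role of simplicity. Generic types are then replaced by \emph{weakly random} types, those lying in the support of the measure. In this setting Martin-Pizarro and Palac\'in \cite{MPP24} raised the following problem.

\begin{question}
Let $p_F$ be a principal weakly random type over $M$ for each non-empty $F\subseteq[n]$. Under which conditions is there a tuple $(a_1,\ldots,a_n)$, weakly random over $M$, such that every $a_F$ realizes $p_F$?
\end{question}

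For any family $(p_F)$ of types, principal or not, we call $(a_1,\ldots,a_n)$ a \emph{solution} if each $a_F$ realizes $p_F$. The main theorem of \cite{MPP24} treats $n=2$. It states that for every pair $(p,r)$ outside a null set of pairs, and every weakly random $q$, there is a weakly random solution as soon as the cosets modulo the connected component satisfy $\Cos(p)\Cos(q)=\Cos(r)$. The exceptional set of pairs might contain the whole diagonal, and whether it is needed was left open. For $n\ge3$, the question was answered in \cite[Theorem 4.9]{MPP24} when $G=G^{00}_M$.

We treat all $n$, with no assumption on the connected component. To an element $t$ we attach its \emph{$n$-coset} $\Cos_n(t)$. It records the joint distribution of the types of the proper subtuples of a random factorization $t=g_1\cdots g_n$ (Definition \ref{D:cos}). For weakly random elements, $2$-cosets are the usual cosets.

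\begin{teo}
Let $(G,X)$ be a definably amenable pair with a definable measure satisfying Fubini, for instance a pseudo-finite set $X$ of small tripling in a group $G$. Let $M$ be a countable elementary substructure. There is a set $\Omega$ of full measure in the space of types over $M$ concentrated on $\langle X\rangle$ with the following property. For every $n\ge2$ and every family $(p_F)$ of weakly random types with $p_F$ in $\Omega$ for all $F\ne\{n\}$, the following are equivalent:
\begin{enumerate}[(a)]
\item Every realization $a_n$ of $p_{\{n\}}$ extends to a solution in which $(a_1,\ldots,a_{n-1})$ is weakly random over $M,a_n$.
\item There is a solution which is weakly random over $M$.
\item There are $b_1,\ldots,b_n$ in $\langle X\rangle$ with $\Cos_n(b_F)=\Cos_n(p_F)$ for every $F$.
\end{enumerate}
\end{teo}

No genericity is asked of the $b_i$, so (c) holds whenever the family has any solution at all. For $n=2$ we recover the theorem of \cite{MPP24} for all $(p,r)$ in $\Omega\times\Omega$, diagonal included (Corollary \ref{C:pqr}).

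The statement is sharp in two respects. First, already for $n=2$, one cannot allow a second type to leave $\Omega$ (Example \ref{E:torus}). In particular the exceptional set in \cite{MPP24} cannot be removed. Second, for no $n\ge3$ can $\Cos_n$ be replaced by $\Cos_{n-1}$ (Example \ref{E:field}). The latter example also shows that the theorem of Pillay, Scanlon and Wagner fails for $n=3$ in a supersimple theory, even if all seven types coincide.

For ultraproducts of finite groups we determine exactly when ordinary cosets are enough (Theorem \ref{T:finite}). Here the language may name any countable family of internal sets.

\begin{teoB}
Let $G$ be a non-standard finite group.
\begin{enumerate}[(1)]
\item All families of principal weakly random types have weakly random solutions, for every $n$ and every language, if and only if $G$ has an internal ultra-quasirandom subgroup of finite index.
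\item Outside a null set of types, all coset-compatible families have weakly random solutions, for every $n$ and every language, if and only if no internal subgroup of finite index has an infinite internal abelian quotient.
\end{enumerate}
\end{teoB}

The proof of the Main Theorem adapts the argument of Elek and Szegedy \cite{ES12} for the hypergraph removal lemma, which introduces independent coordinates and applies Lebesgue's density theorem. We pass from products to hypergraphs by random translations, as in \cite{KSV09,bS10}. Higher amalgamation for types of tuples in the presence of a measure was obtained by Hrushovski \cite[Appendix B]{eH24} and Evans \cite{dE23}. The additional difficulty here is that one face of our hypergraph lies on the null set $x_1\cdots x_n=1$, and that the exceptional set may only depend on the $n$-cosets of the products. The $n$-cosets are a non-commutative counterpart of the factors of Host and Kra \cite{HK05} and of Szegedy \cite{bS12}, but we use none of their structure theory.

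Sections \ref{S:cosets}, \ref{S:regular} and \ref{S:amalg} contain the proof of the Main Theorem, followed by a finitary application. Section \ref{S:norms} relates $n$-cosets to uniformity norms and presents the counterexamples. Section \ref{S:finite} deals with non-standard finite groups.

\section{Factorizations and higher cosets}\label{S:cosets}

We keep the framework of \cite[Section 1]{MPP24}. The language is countable, $\UU$ is a sufficiently saturated model and $M$ is a countable elementary substructure. The group $G$ and its subset $X$ are definable without parameters. Put $\Gamma=\langle X\rangle$. Every definable subset of $\Gamma$ lies in some $X^{\odot k}=(X\cup X\inv\cup\{1\})^k$.

For each $m\ge1$ we are given a finitely additive real-valued measure $\mu_m$ on the definable subsets of $\Gamma^m$, invariant under left and right translations, and $\mu=\mu_1$ satisfies $\mu(X)=1$. As in Assumptions 1 and 2 of \cite{MPP24}, these measures satisfy Fubini and are \emph{definable}: the measure of a fiber $Z_c$ of a definable set depends continuously on the type of $c$. Ultraproducts of finite sets of bounded tripling, with their normalized counting measures, are examples \cite[Example 1.5]{MPP24}.

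We identify $\mu_m$ with its extension to the space of types over $M$. A Borel function of a tuple always means a Borel function of its type over $M$. Fubini holds for such functions \cite[Remark 1.8]{MPP24}, so integrals may be iterated in any order. Inversion preserves $\mu$, since for every definable $A\subseteq\Gamma$
\[
\mu(A)=\iint 1_A(x)1_X(xy)\,dx\,dy=\iint 1_A(xy\inv)1_X(x)\,dx\,dy=\mu(A\inv).
\]

A tuple from $\Gamma$ is \emph{weakly random} over a set $C$ if it lies in no $C$-definable null set. By compactness, if all finite conjunctions of a partial type have positive measure, then it has a realization which is weakly random over any given small set.

The smallest subgroup $\Gamma^{00}_M$ of $\Gamma$ of bounded index which is type-definable over $M$ exists and is normal \cite[Section 3]{eH12}. Every type $p$ over $M$ concentrated on $\Gamma$ lies in a single coset $\Cos(p)$ of it.

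\begin{fact}\label{F:MPP}
(\cite[Lemma 1.10 and Corollary 3.2]{MPP24})
\begin{enumerate}[(a)]
\item If $b$ is weakly random over $M$ and $a$ is weakly random over $M,b$, then $(a,b)$ is weakly random over $M$.
\item For $M$-definable subsets $A$ and $B$ of $\Gamma$, the value $\mu(A\cap tB)$ is the same for all elements $t$ weakly random over $M$ in a given coset of $\Gamma^{00}_M$.
\end{enumerate}
\end{fact}

Given a finite tuple $g=(g_i)_{i\in S}$, we write $g|_T$ for its subtuple indexed by $T$. The \emph{boundary} of $g$, or of its type, is
\[
\partial g=\big(\tp(g|_{S\setminus\{i\}}/M)\big)_{i\in S}.
\]
The following lemma is a standard consequence of working over a model (cf.\ \cite[Appendix B]{eH24}).

\begin{lemma}\label{L:orth}
Let $Y\subseteq\Gamma$ be $M$-definable, and let $u$ be a bounded Borel function on $Y^S$ with $\E(u\mid\partial)=0$. For every finite tuple $c$ in $\UU$ and all bounded Borel functions $v_i$,
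\[
\int_{Y^S}u(g)\prod_{i\in S}v_i(g|_{S\setminus\{i\}},c)\,dg=0.
\]
\end{lemma}
\begin{proof}
By approximation in $L^1$, we may assume that each $v_i$ is the indicator function of a formula over $M$. Now let $c$ vary. If $u$ is locally constant, the integral is a continuous function of $\tp(c/M)$, by definability. The same holds for general $u$, because approximating $u$ in $L^1$ approximates the integral uniformly in $c$. The integral vanishes by hypothesis when $c$ lies in $M$, and the types realized in $M$ are dense.
\end{proof}

Fix $n\ge2$ and write $\Pi g=g_1\cdots g_n$. For $t$ in $\Gamma$, let $\sigma_t$ be the distribution of the tuple
\[
(h_0\inv h_1,\ h_1\inv h_2,\ \ldots,\ h_{n-1}\inv h_n),
\]
where $h_0=1$, $h_n=t$ and $(h_1,\ldots,h_{n-1})$ is distributed according to $\mu_{n-1}$. This is a measure on the factorizations $\Pi g=t$, and it depends only on $\tp(t/M)$. By invariance under translations and inversion, any $n-1$ of the entries of $g$ are distributed according to $\mu_{n-1}$. Moreover,
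\begin{equation}\label{E:disint}
\int f\,d\mu_n=\iint f\,d\sigma_t\,d\mu(t)
\end{equation}
for every non-negative Borel function $f$ on $\Gamma^n$.

\begin{definition}\label{D:cos}
The \emph{$n$-coset} $\Cos_n(t)$ of an element $t$ of $\Gamma$, or of its type over $M$, is the distribution of $\partial g$ under $\sigma_t$.
\end{definition}

By uniqueness of measures, $\Cos_n(t)$ is determined by the countably many values
\begin{equation}\label{E:psi}
\Psi(t)=\sigma_t\big\{g: g|_{[n]\setminus\{i\}}\in U_i\text{ for all }i\big\},
\end{equation}
where $U_1,\ldots,U_n$ are $M$-definable subsets of $\Gamma^{n-1}$. Each $\Psi$ is a continuous function of $\tp(t/M)$. So having the same $n$-coset is a bounded equivalence relation, type-definable over $M$ on each $X^{\odot k}$. These relations become finer as $n$ grows. Indeed, restrict to the factorizations of length $n+1$ with first entry in $X$, and multiply the first two entries.

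\begin{lemma}\label{L:cos2}
Two elements weakly random over $M$ have the same $2$-coset if and only if they lie in the same coset of $\Gamma^{00}_M$.
\end{lemma}
\begin{proof}
For $n=2$, the functions \eqref{E:psi} are $\mu(A\cap tB\inv)$, so one direction is Fact \ref{F:MPP}(b). Suppose that $t$ and $t'$ lie in different cosets, and choose $g$ weakly random over $M,t$. Every product of a realization of $\tp(g/M)$ and a realization of $\tp(g\inv t/M)$ lies in the coset of $t$. By compactness, there are $M$-definable sets $A\ni g$ and $B\ni g\inv t$ with $t'\notin AB$. Then $A\cap t'B\inv$ is empty. On the other hand $A\cap tB\inv$ contains $g$, so it has positive measure.
\end{proof}

\section{Coordinates and regular types}\label{S:regular}

We now construct the set $\Omega$. Fix $n\ge2$ and $Y=X^{\odot k}$. For $S\subseteq[n]$, let $T_S$ be the space of types over $M$ concentrated on $Y^S$, with its normalized measure. Let $D_S=\prod_{i\in S}T_{S\setminus\{i\}}$ be the space of boundaries. These are compact metrizable spaces. By \cite[Theorem 6.3 and Lemma 3.22]{oK02}, we can fix for each non-empty $S$:
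\begin{itemize}
\item a probability kernel $\kappa_S(\beta,\cdot)$ from $D_S$ to $T_S$ which is a regular conditional distribution of a type given its boundary $\beta$;
\item a Borel map $\theta_S:D_S\times[0,1]\to T_S$ such that $\theta_S(\beta,\cdot)$ sends Lebesgue measure to $\kappa_S(\beta,\cdot)$ for every $\beta$;
\item a probability kernel $\lambda_S(q,\cdot)$ from $T_S$ to $[0,1]$ which is a regular conditional distribution of $\xi$ given $\theta_S(\beta,\xi)=q$. Here $\beta$ is distributed as the boundary of a type, and $\xi$ is an independent uniform variable.
\end{itemize}
In the last item, $\theta_S(\beta,\xi)$ is distributed according to the measure of $T_S$, and almost surely has boundary $\beta$. So the order of sampling can be reversed. If we first sample $q$ in $T_S$ and then $\xi$ from $\lambda_S(q,\cdot)$, then
\begin{equation}\label{E:reverse}
\xi\text{ is uniform and independent of }\partial q,\quad\text{and}\quad\theta_S(\partial q,\xi)=q\text{ almost surely.}
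\end{equation}

Let $\JJ$ be the collection of non-empty proper subsets of $[n]$. For $\xi$ in $[0,1]^\JJ$, define recursively
\[
W_S(\xi)=\theta_S\big((W_{S\setminus\{i\}}(\xi))_{i\in S},\,\xi_S\big)\qquad(S\in\JJ),
\]
where $W_\emptyset(\xi)$ is the only point of $T_\emptyset$. Note that $W_S(\xi)$ only involves the coordinates indexed by subsets of $S$. For $g$ in $Y^n$, put
\[
\lambda_g=\bigotimes_{S\in\JJ}\lambda_S\big(\tp(g|_S/M),\cdot\big).
\]
This probability measure on $[0,1]^\JJ$ depends only on $\partial g$.

\begin{lemma}\label{L:coord}
Sample $g$ from the normalized measure on $Y^n$, and then $\xi$ from $\lambda_g$. Then $\xi$ is uniformly distributed on $[0,1]^\JJ$, and almost surely $W_S(\xi)=\tp(g|_S/M)$ for all $S$ in $\JJ$.
\end{lemma}
\begin{proof}
Write $q_S=\tp(g|_S/M)$, and enumerate $\JJ$ so that each set comes after its proper subsets. Every set preceding $S$ misses an element of $S$. Apply Lemma \ref{L:orth} with $c=g|_{[n]\setminus S}$ and $u=f-(\kappa_Sf)\circ\partial$, for $f$ bounded Borel on $T_S$. It shows that the conditional distribution of $q_S$ given the earlier types is $\kappa_S(\partial q_S,\cdot)$. Conditioning also on the earlier coordinates of $\xi$ changes nothing, since these are drawn from the earlier types with independent randomness. By \eqref{E:reverse}, the coordinate $\xi_S$ is uniform conditionally on the earlier ones. The identity $W_S(\xi)=q_S$ follows from \eqref{E:reverse} by induction.
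\end{proof}

Let $B\subseteq[0,1]^\JJ$ be Borel. Denote by $B^*$ the set of $\xi$ in $B$ such that, for every $\mathcal I\subseteq\JJ$, the proportion of $\eta$ in $[-1/j,1/j]^{\mathcal I}\times\{0\}^{\JJ\setminus\mathcal I}$ with $\xi+\eta\in B$ tends to $1$ as $j\to\infty$. The set $B^*$ is Borel. By Lebesgue's density theorem and Fubini, $B\setminus B^*$ is null.

Given an $M$-definable subset $A$ of $\Gamma$, put
\[
w_A(\beta)=\kappa_{[n]}\big(\beta,\{\Pi g\in A\}\big),\qquad
B_A=\big\{\xi\in[0,1]^\JJ: w_A\big((W_{[n]\setminus\{i\}}(\xi))_{i\le n}\big)>0\big\}.
\]

\begin{definition}\label{D:regular}
A tuple $g$ in $Y^n$ is \emph{$A$-regular} if $\lambda_g$-almost every $\xi$ lies in $B_A^*$ and satisfies $W_S(\xi)=\tp(g|_S/M)$ for all $S$ in $\JJ$.

A weakly random type $p=\tp(t/M)$ is \emph{regular} if, for every $n\ge2$, every $Y=X^{\odot k}$ and every definable subset $A$ of $\Gamma$ in $p$, almost every $g$ in $Y^n$ with respect to $\sigma_t$ is $A$-regular. We denote by $\Omega$ the set of regular types.
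\end{definition}

\begin{prop}\label{P:regular}
The set $\Omega$ is Borel and its complement is null. If $A$ belongs to a regular type $p$ and $\Cos_n(b)=\Cos_n(p)$, then $\sigma_b$-almost every $g$ in $Y^n$ is $A$-regular.
\end{prop}
\begin{proof}
Fix $n$, $Y$ and $A$, and let $R$ be the set of tuples in $Y^n$ which are not $A$-regular. Membership in $R$ is a Borel condition on $\partial g$. Hence $\sigma_t(R)$ is a Borel function of $t$ which depends only on $\Cos_n(t)$. This gives the second assertion.

For almost all $g$ in $Y^n$ with $\Pi g\in A$ we have $w_A(\partial g)>0$, because the conditional probability of an event is almost surely positive on that event. Sample $(g,\xi)$ as in Lemma \ref{L:coord}. On the event $\Pi g\in A$, the point $\xi$ then almost surely lies in $B_A$. Being uniform, it almost surely lies in $B_A^*$. Thus \eqref{E:disint} yields
\[
\int_A\sigma_t(R)\,d\mu(t)=\mu_n\big(R\cap\{\Pi g\in A\}\big)=0.
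\]
There are only countably many triples $(n,Y,A)$, and almost all types are weakly random, so the first assertion follows.
\end{proof}

\section{On complete amalgamation}\label{S:amalg}

We keep $n$ and $Y$ as in Section \ref{S:regular}, and consider $2n$ variables $z=(x_1,y_1,\ldots,x_n,y_n)$. A \emph{face} is a non-empty set $e$ of these variables containing at most one of $x_i$ and $y_i$ for each $i$. We regard $z|_e$ as a tuple indexed by the set $S$ of indices occurring in $e$, and write $\kappa_e$, $\theta_e$ and $\lambda_e$ for $\kappa_S$, $\theta_S$ and $\lambda_S$. The maximal faces are
\[
e_F=\{y_i:i\in F\}\cup\{x_i:i\notin F\}\qquad(F\subseteq[n]).
\]
A face is \emph{free} if it contains one of $y_1,\ldots,y_{n-1}$, and \emph{frozen} otherwise. The frozen maximal faces are $e_\emptyset$ and $e_{\{n\}}$.

Given $a$ in $\Gamma^n$ and $h=(h_1,\ldots,h_{n-1})$, set $h_0=h_n=1$ and define $z(a,h)$ by
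\[
x_i=h_{i-1}\inv h_i,\qquad y_i=h_{i-1}\inv a_ih_i.
\]
With the convention $a_\emptyset=1$, the $j$-th partial product of $z(a,h)|_{e_F}$ is $a_{F\cap[j]}h_j$. Therefore, for fixed $a$ and for $h$ distributed according to $\mu_{n-1}$,
\begin{equation}\label{E:faces}
z(a,h)|_{e_F}\text{ is a factorization of }a_F\text{ with distribution }\sigma_{a_F}.
\end{equation}

For $t$ in $\Gamma$, let $\Lambda_t$ be the restriction to $Y^{2n}$ of the distribution of $z(a,h)$, where $a_n=t$ and $(a_1,\ldots,a_{n-1},h)$ is distributed according to $\mu_{2n-2}$. Before restriction, $x$ has distribution $\sigma_1$, we have $y_n=x_nt$, and $y_1,\ldots,y_{n-1}$ are independent variables with distribution $\mu$.

The \emph{frozen part} of $z$ is the family of types $\tp(z|_e/M)$, for $e$ frozen and not maximal. Let $\nu_t$ be its distribution under $\Lambda_t$. Since $x_n=(x_1\cdots x_{n-1})\inv$, both the frozen part and the condition $x_1,\ldots,x_n,y_n\in Y$ can be read off from the boundary of $z|_{e_{\{n\}}}=(x_1,\ldots,x_{n-1},y_n)$. By \eqref{E:faces},
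\begin{equation}\label{E:nu}
\nu_t\text{ depends only on }\Cos_n(t).
\end{equation}

Enumerate the free faces so that each comes after its free proper subfaces, with the maximal ones last.

\begin{prop}\label{P:count}
Let $t$ be weakly random over $M$ and let $e$ be a free face. Under $\Lambda_t$, the conditional distribution of $\tp(z|_e/M)$, given the frozen part and the types of the earlier free faces, is $\kappa_e(\partial(z|_e),\cdot)$.
\end{prop}
\begin{proof}
Let $d$ range over the earlier free faces and the frozen non-maximal faces. None of them contains $e$. Given bounded real Borel functions $f$ and $v_d$, put $u=f-(\kappa_ef)\circ\partial$ and, for arbitrary $s$ in $\Gamma$,
\[
J(s)=\int u(z|_e)\prod_dv_d(z|_d)\,d\Lambda_s.
\]
By the monotone class theorem, it suffices to show that $J(t)=0$. Note that $J$ vanishes outside $Y\inv Y$.

We first check that $J$ is a continuous function of $\tp(s/M)$. If $u$ and the $v_d$ are locally constant, this is definability of the measure. In each of the faces $e$ and $d$, the variables other than $y_1,\ldots,y_{n-1}$ form a proper subtuple of one of the factorizations $z|_{e_\emptyset}$ and $z|_{e_{\{n\}}}$. So the distribution of the face under $\Lambda_s$ is bounded by a constant multiple of $\mu_{|e|}$, respectively $\mu_{|d|}$, and the constant does not depend on $s$. Approximating $u$ and the $v_d$ in $L^1$ by uniformly bounded locally constant functions therefore approximates $J$ uniformly.

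Next we show that $\int J(s)^2\,d\mu(s)=0$. Integrating over $s$ makes $y_n$ an independent variable as well, with $s=x_n\inv y_n$. Choose $j<n$ with $y_j\in e$. We take all variables except $x_j$ as independent variables ranging over $Y$, and regard $x_j$ as a function of the other $x_i$. Then
\[
\int J(s)^2\,d\mu(s)=\int_{Y^{2n-1}}u(z|_e)\,J(x_n\inv y_n)\,1_Y(x_j)\prod_dv_d(z|_d).
\]
All the variables of $e$ are among the independent ones, and each factor other than $u$ omits one of them. Indeed, $J(x_n\inv y_n)$ and $1_Y(x_j)$ omit $y_j$. If $x_j\in d$, then $v_d$ also omits $y_j$. If $x_j\notin d$, then $v_d$ omits any variable in $e\setminus d$. Fixing the variables outside $e$, we see from Lemma \ref{L:orth} that the integral is $0$.

Thus $J$ is continuous and vanishes almost everywhere, so it vanishes at every weakly random type.
\end{proof}

\begin{theorem}\label{T:main}
Let $n\ge2$ and let $(p_F)$ be a family of weakly random types over $M$, with $p_F$ regular for all $F\ne\{n\}$. Suppose that $\Cos_n(b_F)=\Cos_n(p_F)$ for some $b$ in $\Gamma^n$ and all non-empty $F\subseteq[n]$. Then every realization $a_n$ of $p_{\{n\}}$ extends to a solution in which $(a_1,\ldots,a_{n-1})$ is weakly random over $M,a_n$.
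\end{theorem}

This is the implication (c)$\Rightarrow$(a) of the Main Theorem. The implication (a)$\Rightarrow$(b) is Fact \ref{F:MPP}(a), and (b)$\Rightarrow$(c) is trivial.

\begin{proof}
Write $t=a_n$. Throughout the proof, $F$ ranges over the subsets of $[n]$ other than $\emptyset$ and $\{n\}$, so $e_F$ ranges over the free maximal faces. Choose definable subsets $A_F$ of $\Gamma$ in $p_F$. By compactness, it suffices to show that
\[
Z=\{(a_1,\ldots,a_{n-1}): a_F\in A_F\text{ for all }F\}
\]
has positive measure. Choose $Y=X^{\odot k}$ so large that $z(b,h)$ lies in $Y^{2n}$ for all $h$ in $X^{n-1}$.

Starting from a frozen part $\tau$, sample types $q'_e$ for the free faces one after the other, using the kernels $\kappa_e$. Let $P(\tau)$ be the probability that, for every $F$, the type $q'_{e_F}$ contains the formula $\Pi g\in A_F$. The function $P$ is Borel.

\begin{claim*}
For almost every $h$ in $X^{n-1}$, the frozen part $\tau$ of $z(b,h)$ satisfies $P(\tau)>0$.
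\end{claim*}

\begin{proof}[Proof of Claim]
By \eqref{E:faces} and Proposition \ref{P:regular}, for almost every $h$ in $X^{n-1}$ the tuple $z(b,h)|_{e_F}$ is $A_F$-regular for every $F$. Fix such an $h$, and let $q_e=\tp(z(b,h)|_e/M)$.

Sample $\xi_e$ from $\lambda_e(q_e,\cdot)$, independently for all non-maximal faces $e$. The proper subfaces of $e_F$ are indexed by $\JJ$, so $\xi^F=(\xi_e)_{e\subsetneq e_F}$ is a point of $[0,1]^\JJ$. Its distribution is $\lambda_g$ for $g=z(b,h)|_{e_F}$. By regularity, we can fix an outcome $\xi$ such that for every $F$:
\begin{enumerate}[(i)]
\item $\xi^F$ lies in $B^*_{A_F}$;
\item $W_S(\xi^F)=q_e$ for every face $e\subsetneq e_F$, where $S$ is the set of indices of $e$.
\end{enumerate}

Now put $\zeta_e=\xi_e$ for $e$ frozen, and let the coordinates $\zeta_e$ of the free non-maximal faces vary. Suppose that they are independent and uniform in $[\xi_e-1/j,\xi_e+1/j]$. By (i), for each $F$ the probability that $\zeta^F\in B_{A_F}$ tends to $1$ as $j\to\infty$. There are finitely many $F$, and every free face lies in some $e_F$. Hence the choices of free coordinates in $[0,1]$ for which
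\begin{equation}\label{E:good}
\zeta^F\in B_{A_F}\text{ for all }F
\end{equation}
form a set of positive Lebesgue measure.

The sampling which defines $P(\tau)$ can be carried out as follows. Take the free coordinates $\zeta_e$ independent and uniform in $[0,1]$. Put $q'_e=q_e$ for frozen non-maximal $e$, and
\[
q'_e=\theta_e\big((q'_{e\setminus\{v\}})_{v\in e},\,\zeta_e\big)
\]
for free non-maximal $e$. Then $q'_e=W_S(\zeta^F)$ for every $e\subsetneq e_F$. For frozen $e$ this is (ii), as all subfaces of $e$ are frozen, and for free $e$ it follows by induction. So, with positive probability, \eqref{E:good} holds and the boundary $\beta_F$ obtained for $e_F$ satisfies $w_{A_F}(\beta_F)>0$ for every $F$. The maximal faces are then sampled independently, and they all succeed with probability $\prod_Fw_{A_F}(\beta_F)>0$.
\end{proof}

The frozen part of $z(b,h)$ depends only on $h$ and $b_n$. By the choice of $Y$, its distribution for $h$ in $X^{n-1}$ is absolutely continuous with respect to $\nu_{b_n}$, and $\nu_{b_n}=\nu_t$ by \eqref{E:nu}. The Claim and Proposition \ref{P:count} now give
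\[
\Lambda_t\big\{z:\Pi(z|_{e_F})\in A_F\text{ for all }F\big\}=\int P\,d\nu_t>0.
\]
Since $\Pi(z(a,h)|_{e_F})=a_F$, the set $Z$ cannot be null.
\end{proof}

Replacing $\Omega$ by $\Omega\cap\Omega\inv$, we may assume that it is closed under inversion. For $n=2$ we then get a symmetric statement.

\begin{cor}\label{C:pqr}
Let $p$, $q$ and $r$ be weakly random types over $M$, at least two of which lie in $\Omega$. There is a weakly random pair $(a,b)$ in $p\times q$ with $ab$ realizing $r$ if and only if $\Cos(p)\Cos(q)=\Cos(r)$. If moreover $p$ and $r$ lie in $\Omega$, then $a$ can be taken weakly random over $M,b$.
\end{cor}
\begin{proof}
The condition is clearly necessary. Assume it holds and that $p$ and $r$ lie in $\Omega$. Choose $b_2$ realizing $q$, and $b_1$ realizing $p$ and weakly random over $M,b_2$. Then $b_1b_2$ is weakly random and lies in $\Cos(r)$. By Lemma \ref{L:cos2} we have $\Cos_2(b_1b_2)=\Cos_2(r)$, so Theorem \ref{T:main} applies. For the other two cases, apply this to the triples $(p\inv,r,q)$ and $(q\inv,p\inv,r\inv)$, and note that the maps $(a,b)\mapsto(a\inv,ab)$ and $(a,b)\mapsto(b\inv,a\inv)$ preserve $\mu_2$.
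\end{proof}

\section*{A digression: a removal lemma for finite products}

Since the Main Theorem turns any solution into a weakly random one, it has a finitary consequence. When $X$ is a finite group, the case $n=2$ below is due to Kr\'al', Serra and Vena \cite{KSV09}, and the abelian case follows from \cite{KSV13}. We do not know of an earlier proof for $n\ge3$ in non-abelian groups.

\begin{cor}\label{C:removal}
For all $n\ge2$, $C\ge1$ and $\epsilon>0$ there is some $\delta>0$ with the following property. Let $X$ be a finite subset of a group with $|XXX|\le C|X|$, and let $A_F\subseteq X$ for $\emptyset\ne F\subseteq[n]$. Suppose that at most $\delta|X|^n$ tuples satisfy $a_F\in A_F$ for all $F$. Then there is $R\subseteq X$ with $|R|\le\epsilon|X|$ such that no tuple satisfies $a_F\in A_F\setminus R$ for all $F$.
\end{cor}
\begin{proof}
Otherwise, take an ultraproduct of counterexamples with $\delta\to0$. Name the sets $A_F$ and choose $M$ inside the ultraproduct. The definable set of tuples with $a_F\in A_F$ for all $F$ is null, so it contains no weakly random tuple. By Theorem \ref{T:main}, it contains no tuple for which all the types $\tp(a_F/M)$ lie in $\Omega$. By regularity of $\mu$, there is a closed subset of $\Omega$ of measure greater than $1-\epsilon$ concentrated on $X$. It is a decreasing intersection of $M$-definable sets $D_j\subseteq X$. By compactness, for some $j$ no tuple satisfies $a_F\in A_F\cap D_j$ for all $F$. Taking $R=X\setminus D_j$, we contradict \L o\'s's theorem.
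\end{proof}

\section{Uniformity norms and counterexamples}\label{S:norms}

From now on we assume $X=G$. The quotient $K=G/G^{00}_M$, with the logic topology, is a compact metrizable group. The projection $\Cos:G\to K$ sends $\mu$ to the Haar measure.

\begin{remark}\label{R:exist}
Let $A$ be $M$-definable and let $\gamma$ be in $K$. If $\mu(A\cap\Cos\inv(U))>0$ for every open neighborhood $U$ of $\gamma$, then $A$ belongs to a weakly random type with coset $\gamma$. This follows by compactness, since every $M$-definable set containing the coset $\gamma$ contains some $\Cos\inv(U)$.
\end{remark}

For a bounded function $f$, write $\Delta_hf(x)=f(hx)\overline{f(x)}$ and define
\[
\|f\|_{U^1}=\Big|\int f\Big|,\qquad\|f\|_{U^{n+1}}^{2^{n+1}}=\int\|\Delta_hf\|_{U^n}^{2^n}\,dh.
\]
Unwinding the recursion shows that $\|f\|_{U^n}$ is the box norm of $f\circ\Pi$. That is, its $2^n$-th power is the integral over $z$ in $G^{2n}$ of the product of the values $f(\Pi(z|_{e_F}))$, conjugated when $|F|$ is odd.

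\begin{lemma}\label{L:norm}
For $n\ge2$ and a bounded Borel function $f$ on $G$, the following are equivalent:
\[
\textup{(a) }\|f\|_{U^n}=0;\qquad\textup{(b) }\E(f\circ\Pi\mid\partial)=0;\qquad\textup{(c) }\E(f\mid\Cos_n)=0.
\]
Moreover, if one of the bounded Borel functions $f_F$, for $\emptyset\ne F\subseteq[n]$, satisfies these conditions, then $\int\prod_Ff_F(a_F)\,da=0$.
\end{lemma}
\begin{proof}
The implication (a)$\Rightarrow$(b) follows from $n$ applications of Cauchy--Schwarz, and (b)$\Rightarrow$(a) from Lemma \ref{L:orth}. By \eqref{E:disint}, condition (b) says that $f$ is orthogonal to all the functions $\Psi$ in \eqref{E:psi}. So (c) implies (b).

For the converse, we must show that $f$ is orthogonal to each finite product of such functions. For $s$ in $G^{n-1}$, put $s_0=s_n=1$ and $g^s=(s_{i-1}\inv g_is_i)_{i\le n}$. For fixed $g$ and varying $s$, the tuple $g^s$ has distribution $\sigma_{\Pi g}$. Hence
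\[
\Psi(\Pi g)=\int\prod_{i\le n}1_{U_i}\big(g^s|_{[n]\setminus\{i\}}\big)\,ds.
\]
A product of such expressions is again an average of products of functions, each omitting some $g_i$. By (b) and Lemma \ref{L:orth}, it is orthogonal to $f\circ\Pi$.

For the last assertion, suppose that $f_{F_0}$ satisfies (b). Write $a_F=\Pi(z|_{e_F})$ with $z=z(a,h)$, and integrate over $h$ as well. Choose $j$ in $F_0$ and take all variables except $x_j$ as independent. As in the proof of Proposition \ref{P:count}, every other factor omits a variable of $e_{F_0}$, so Lemma \ref{L:orth} applies.
\end{proof}

On the compact space of weakly random types, $\Cos$ and $\Cos_2$ are continuous maps with the same fibers, by Lemma \ref{L:cos2}. They therefore generate the same $\sigma$-algebra, and
\begin{equation}\label{E:U2}
\|f\|_{U^2}=0\iff\E(f\mid\Cos)=0.
\end{equation}

\begin{lemma}\label{L:obstruction}
Let $m,n\ge2$, and let $H$ be an $M$-definable subgroup of finite index. Let $f$ be a Borel function of modulus $1$ on $H$ and vanishing outside $H$. Suppose that $\|f\|_{U^m}=0$ and that
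\begin{equation}\label{E:poly}
\prod_{\emptyset\ne F\subseteq[n]}f(a_F)^{(-1)^{|F|}}=1\quad\text{for all }a\in H^n.
\end{equation}
Then every set $\Omega'$ of types of full measure contains a family $(p_F)$ of weakly random types which has no solution, although $\Cos_m(p_F)=\Cos_m(b_F)$ for some tuple $b$ of weakly random products $b_F$.
\end{lemma}
\begin{proof}
We may assume that $\Omega'$ is Borel and consists of weakly random types. Disintegrate $\mu$ over $\Cos_m$. By Lemma \ref{L:norm}, the function $f$ has mean $0$ on almost every fiber. So for almost every $t$ in $H$ there is some $t'$ with type in $\Omega'$ such that $\Cos_m(t')=\Cos_m(t)$ and $f(t')\ne f(t)$. Choose $b$ in $H^n$ such that $t=b_{[n]}$ has this property and all $\tp(b_F/M)$ lie in $\Omega'$. Put $p_{[n]}=\tp(t'/M)$ and $p_F=\tp(b_F/M)$ for the other $F$. A solution would lie in $H^n$, and \eqref{E:poly} would give $f(t')=f(t)$.
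\end{proof}

\begin{example}\label{E:field}
Fix $n\ge3$ and a prime $\ell\ge n$. Let $G$ be the additive group of a non-principal ultraproduct of the fields $\F_{\ell^k}$, in the language of rings, and take $M$ inside the ultraproduct. The theory is supersimple, the counting measure is definable \cite{CDM92}, and the weakly random types of $G$ are its generic types. The fibers of the trace $\Tr:G\to\F_\ell$ are the $\ell$ cosets of the definable subgroup $\{y^\ell-y: y\in G\}$, so they are $M$-definable.

For $c\ne0$ in $\F_\ell$, let $f_c(x)=\exp(2\pi i\,c\Tr(x^{n-1})/\ell)$. This function satisfies \eqref{E:poly} with $H=G$. If $h_1,\ldots,h_{n-2}$ are non-zero, then $\Delta_{h_1}\cdots\Delta_{h_{n-2}}f_c$ is a constant multiple of the non-trivial character
\[
x\mapsto\exp\big(2\pi i\,c\Tr((n-1)!\,h_1\cdots h_{n-2}\,x)/\ell\big).
\]
Hence $\|f_c\|_{U^{n-1}}=0$. By Lemma \ref{L:obstruction}, the Main Theorem fails if $\Cos_n$ is replaced by $\Cos_{n-1}$, whatever set of full measure is used.

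Now take $n=3$ and $A=\{x:\Tr(x^2)=1\}$. The function $1_A-1/\ell$ is a linear combination of the $f_c$, so $\E(1_A\mid\Cos)=1/\ell$ by \eqref{E:U2}. By Remark \ref{R:exist}, the set $A$ belongs to a principal generic type $p$. No triple has all seven sums $a_F$ in $A$, for otherwise
\[
0=\sum_F(-1)^{|F|}\Tr(a_F^2)=-3+3-1.
\]
So the constant family $p_F=p$ has no solution. This answers negatively the question on a single principal type in \cite[Section 5]{MPP24}.
\end{example}

\begin{example}\label{E:torus}
We show that in Corollary \ref{C:pqr} it is not enough that one of the three types lies in a prescribed set of full measure. View $\Z/k\Z$ inside $\T=\mathbb R/\Z$, and let $|x|$ be the distance from $x$ to $0$. Fix a closed nowhere dense set $E\subseteq\T$ of positive measure. Let $E_k$ be the set of points of $\Z/k\Z$ within $1/k$ of $E$, and let $d(x)$ be the distance from $x$ to $E_k$. In a non-principal ultraproduct of the groups $(\Z/k\Z)^2$, name the rational boxes of $\T^2$ and the sets
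\[
A=\{(x,u):|u|<d(x)\},\quad B=\{(v,y):|v|<d(y)\},\quad C=E_k\times E_k.
\]
The set $C$ has positive measure. It is disjoint from $A+B$, because $(x+v,u+y)\in C$ would give $d(x)\le|v|<d(y)\le|u|<d(x)$.

The standard part induces a continuous homomorphism $\chi$ from $K$ onto $\T^2$, which is therefore open. Let $r$ be any weakly random type containing $C$, and write $\chi(\Cos(r))=(s,s')$. Choose $\gamma$ in $K$ with $\chi(\gamma)=(s,0)$. As $E$ is nowhere dense, $(s,0)$ lies in the closure of the open set $O=\{(x,u):|u|<\operatorname{dist}(x,E)\}$. So every open neighborhood of $\gamma$ meets $\chi\inv(O)$ in a set of positive Haar measure. The preimage of $O$ in $G$ is contained in $A$. By Remark \ref{R:exist}, there is a weakly random type $p$ containing $A$ with coset $\gamma$. Symmetrically, there is a weakly random type $q$ containing $B$ with coset $\Cos(r)-\gamma$.

Thus every weakly random type $r$ containing $C$ belongs to a coset-compatible triple of weakly random types which has no solution.
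\end{example}

\section{Non-standard finite groups revisited}\label{S:finite}

Let $\GU=\prod_{\mathcal U}G_k$ be an infinite ultraproduct of finite groups. An \emph{admissible structure} on $\GU$ is a countable language of internal relations, containing the group law and making the counting measures definable, together with a countable elementary substructure $M$ of $\GU$. Any countably many internal relations belong to an admissible structure. We view Borel functions on the spaces of types over $M$ as Loeb measurable functions on powers of $\GU$, which does not change their integrals.

A family $(p_F)$ is \emph{coset-compatible} if there is $\gamma$ in $K^n$ with $\Cos(p_F)=\gamma_F$ for all $F$. The group $\GU$ is \emph{ultra-quasirandom} if, for every $d$, almost no $G_k$ has a non-trivial representation of degree at most $d$. We say that $\GU$ is \emph{FAb} if for every $m$ there is some $C$ such that, for almost all $k$, every subgroup of index at most $m$ in $G_k$ has abelianization of order at most $C$. Equivalently, no internal subgroup of finite index has an infinite internal abelian quotient.

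\begin{theorem}\label{T:finite}
\begin{enumerate}[(1)]
\item The following are equivalent:
\begin{enumerate}[(a)]
\item In every admissible structure and for every $n$, each family of principal weakly random types has a weakly random solution.
\item The same holds for $n=2$.
\item $\GU$ has an internal ultra-quasirandom subgroup of finite index.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}[(a)]
\item In every admissible structure there is a set of types of full measure in which, for every $n$, each coset-compatible family has a weakly random solution.
\item The same holds for $n=3$.
\item $\GU$ is FAb.
\end{enumerate}
\end{enumerate}
\end{theorem}

For example, an ultraproduct of the groups $A_5^k$ satisfies (2) but not (1), and an infinite ultraproduct of abelian groups satisfies neither.

The main point is that, in a FAb group, the norm $U^2$ controls all the others. A related phenomenon is the absence of polynomial maps of degree greater than one on perfect groups, proved by Jamneshan and Thom \cite{JT24}. Call a subgroup \emph{large} if it is internal, normal and of finite index. For a large subgroup $L$, let $\E_Lf$ be the average of $f$ over the cosets of $L$.

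\begin{lemma}\label{L:fourier}
Suppose that $\GU$ is FAb. For every $\delta>0$ there is some $m$ such that every internal function $f$ with values in $[-1,1]$ and $\|f\|_{U^2}>\delta$ satisfies $\|\E_Lf\|_2\ge\delta^2$ for some large subgroup $L$ of index at most $m$.
\end{lemma}
\begin{proof}
We argue in $G_k$. Summing over the irreducible representations $\rho$, of degree $d_\rho$, we have
\[
\|f\|_{U^2}^4=\sum_\rho d_\rho\|\hat f(\rho)\hat f(\rho)^*\|_{\rm HS}^2\quad\text{and}\quad\sum_\rho d_\rho\|\hat f(\rho)\|_{\rm HS}^2\le1.
\]
So some $\hat f(\rho)$ has operator norm at least $\delta^2$, and then $d_\rho\le\delta^{-4}$. By Jordan's theorem, the image of $\rho$ has an abelian subgroup of index bounded in terms of $\delta$. By FAb, that subgroup has bounded order. Take $L=\ker\rho$.
\end{proof}

\begin{prop}\label{P:fab}
Suppose that $\GU$ is FAb. If a bounded real Loeb measurable function $f$ satisfies $\|f\|_{U^2}=0$, then $\|f\|_{U^n}=0$ for every $n\ge2$.
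\end{prop}
\begin{proof}
It suffices to treat $n=3$. Indeed, if $\|f\|_{U^3}=0$, then $\|\Delta_hf\|_{U^2}=0$ for almost all $h$, and the statement for $n$ applied to $\Delta_hf$ gives $\|f\|_{U^{n+1}}=0$.

We may assume that $f$ is internal with values in $[-1,1]$. Suppose that $\|f\|_{U^3}>0$. Then there is $\delta>0$ such that $\|\Delta_hf\|_{U^2}>\delta$ for a set of $h$ of positive measure. Let $m$ be given by Lemma \ref{L:fourier}. For each $h$, choose internally a large subgroup $N_h$ of index at most $m$ which maximizes the $L^2$-norm of $\phi_h=\E_{N_h}(\Delta_hf)$. Then
\[
c=\iint f(hx)f(x)\phi_h(x)\,dx\,dh=\int\|\phi_h\|_2^2\,dh>0.
\]
Fix $0<\epsilon<c^4/64$. As $L$ ranges over the large subgroups, the integral $\int[\GU:N_hL]\,dh$ is bounded by $m$. Choose $L$ for which it is within $\epsilon$ of its supremum. Then, for every large $L'\subseteq L$,
\begin{equation}\label{E:max}
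N_hL'=N_hL\text{ for all $h$ outside a set of measure at most }\epsilon.
\end{equation}

Put $\psi_h=\phi_h-\E_L\phi_h$, so $|\psi_h|\le2$. The function $\E_L\phi_h(x)$ is a finite sum of products of a function of $h$ and a function of $x$. It does not contribute to $c$, because $\|f\|_{U^2}=0$. Substituting $y=hx$ and applying Cauchy--Schwarz twice, we get
\begin{equation}\label{E:box}
c^4\le\int\psi_{h_1}(x)\,\psi_{h_2}(x)\,\psi_{h_3}(x')\,\psi_{h_4}(x')\,dx\,dy\,dx'\,dy',
\end{equation}
where $h_1=yx\inv$, $h_2=y'x\inv$, $h_3=y{x'}\inv$ and $h_4=y'{x'}\inv$.

Put $L_j=L\cap N_{h_j}$ for $j=2,3,4$. The internal derived subgroup $[L,L]$ is large, by FAb. Also, $h_1$ is uniformly distributed and independent of each single $h_j$. So \eqref{E:max} shows that, outside a set of measure at most $4\epsilon$, the groups $[L,L]$, $L_2$, $L_3$ and $L_4$ all have the same image $Q$ as $L$ in $\GU/N_{h_1}$. In that case $Q$ is perfect. As in Ribet's lemma \cite{kR76}, the group $L_0=L_2\cap L_3\cap L_4$ contains $[[L_2,L_3],L_4]$, so its image is $Q$ as well. Thus $N_{h_1}L_0=N_{h_1}L$. Since $\phi_{h_1}$ is invariant under $N_{h_1}$, we obtain $\E_{L_0}\phi_{h_1}=\E_L\phi_{h_1}$, that is, $\E_{L_0}\psi_{h_1}=0$.

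Multiplying $x$, $y$, $x'$ and $y'$ on the right by a common element preserves the measure and does not change the $h_j$. So we may average the integrand of \eqref{E:box} over such multiplications by elements of $L_0$. The last three factors are invariant under $L_0$. Hence the average vanishes outside the exceptional set, and $c^4\le16\cdot4\epsilon$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
In both parts, (a) trivially implies (b).

\emph{Part (2), (c)$\Rightarrow$(a).} For an $M$-definable set $A$, write $\E(1_A\mid\Cos)=f_A\circ\Cos$ with $f_A:K\to[0,1]$. By \eqref{E:U2} and Proposition \ref{P:fab}, all the uniformity norms of $1_A-f_A\circ\Cos$ vanish. Lemma \ref{L:norm} therefore gives
\begin{equation}\label{E:formula}
\mu_n\{a:a_F\in A_F\text{ for all }F\}=\int_{K^n}\prod_Ff_{A_F}(\gamma_F)\,d\gamma.
\end{equation}
Fix a bi-invariant metric on $K$. Let $u_1,u_2,\ldots$ be independent and uniform in the ball of radius $1/j$ around $1$, and let $\pi^A_{j,m}(\gamma)$ be the probability that $f_A(\gamma u_1\cdots u_m)>0$. As $j\to\infty$, this function converges in $L^1(K)$ to the indicator of $\{f_A>0\}$. Along a suitable subsequence, it converges almost everywhere for all $A$ and $m$. Let $\Omega'$ be the set of types $p$ such that $\pi^A_{j,m}(\Cos(p))\to1$ along this subsequence, for all $A$ in $p$ and all $m$. It has full measure, since $f_A\circ\Cos>0$ almost everywhere on $A$.

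Let $(p_F)$ be a family in $\Omega'$ with $\Cos(p_F)=\gamma_F$, and choose $A_F$ in $p_F$. Put $\gamma'_i=\gamma_iu_i$. Since balls around $1$ are invariant under conjugation, $\gamma'_F$ is distributed as $\gamma_Fu_1\cdots u_{|F|}$. So, for some $j$, with positive probability $f_{A_F}(\gamma'_F)>0$ for all $F$. The distribution of $\gamma'$ is absolutely continuous, so \eqref{E:formula} is positive. Compactness yields a weakly random solution.

\emph{Part (2), (b)$\Rightarrow$(c).} Suppose that an internal subgroup $H$ of finite index has an infinite internal abelian quotient. According to whether the exponent of that quotient is infinite or finite, $H$ maps internally onto $\Z/m\Z$ with $m$ infinite, or onto $\F_\ell^{2d}$ with $\ell$ a standard prime and $d$ infinite. Let $Q:H\to\T$ be the standard part of the pull-back of $x^2/m$, respectively of $(x_1x_2+\cdots+x_{2d-1}x_{2d})/\ell$. Put $f=\exp(2\pi iQ)$ on $H$ and $f=0$ elsewhere. Choose an admissible structure in which $H$ is definable and $f$ is Borel.

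The identity \eqref{E:poly} holds for $n=3$. For $h$ outside $H$ we have $\Delta_hf=0$. For $h$ in $H$, the function $\Delta_hf$ is a constant multiple of a character of $H$, extended by $0$. This character is non-trivial unless $h$ lies in a subgroup of infinite index. Hence $\|f\|_{U^2}=0$. By Lemmas \ref{L:obstruction} and \ref{L:cos2}, every set of full measure contains a coset-compatible family without a solution.

\emph{Part (1), (c)$\Rightarrow$(a).} An ultra-quasirandom subgroup $H$ of finite index is perfect and has no proper internal subgroup of finite index. So it lies in the derived subgroup of every internal subgroup of finite index, and $\GU$ is FAb. By Lemma \ref{L:fourier}, a bounded function with mean $0$ on each coset of $H$ has vanishing $U^2$-norm. By \eqref{E:U2}, no non-zero bounded function on $K$ has this property, so $K$ is finite. Then $f_A(1)>0$ for every set $A$ in a principal weakly random type, and \eqref{E:formula} is positive. We conclude by compactness.

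\emph{Part (1), (b)$\Rightarrow$(c).} Suppose first that there is a strictly decreasing chain $\GU=L_0\supsetneq L_1\supsetneq\cdots$ of large subgroups. By $\aleph_1$-saturation, extend it to an internal chain of subgroups of non-standard length. Let $v(g)$ be the largest $j$ with $g\in L_j$, and put $A_r=\{g:v(g)\equiv r\bmod 3\}$. If $v(a)\ne v(b)$, then $v(ab)$ is the smaller of the two, so $A_0A_1$ is disjoint from $A_2$.

Name the sets $A_r$ and the subgroups $L_j$ for finite $j$. The image $K_j$ of $L_j$ is an open subgroup of $K$. Let $K_\infty=\bigcap_jK_j$, and let $U$ be an open neighborhood of $1$. By compactness, $UK_\infty$ contains $K_j$ for all large $j$. The open set $K_j\setminus K_{j+1}$ is a union of cosets of $K_\infty$, so it meets $U$ for all large $j$. By Remark \ref{R:exist}, each $A_r$ belongs to a principal weakly random type. These three types contradict (b).

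Hence there is a smallest internal subgroup $H$ of finite index. Suppose that it is not ultra-quasirandom. Then it has a non-trivial internal representation of finite degree. By Jordan's theorem and minimality, the image is abelian. So $H$ maps internally onto some non-trivial $\Z/m\Z$, and $m$ is infinite by minimality. Name $H$ and the preimages of the rational arcs, and let $I$ be the preimage of the interval $(0,m/4)$. The elements of $H$ with infinitesimal image form a type-definable subgroup of bounded index, and the kernel is null. So every principal weakly random type contains $I$ or $I\inv$. Choose one, say $p$, containing $I$. Since $I\cdot I$ is disjoint from $I\inv$, the triple $(p,p,p\inv)$ contradicts (b).
\end{proof}

Example \ref{E:field} shows that $\Cos_n$ cannot be replaced by $\Cos_{n-1}$ in general. We have not shown that it is the coarsest invariant deciding amalgamation in each individual group, nor do we have an algebraic description of it outside the FAb case.

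\begin{question}
For an arbitrary non-standard finite group, is $\Cos_n$ determined almost everywhere by functions on nilpotent quotients of internal subgroups of finite index?
\end{question}

\end{document}
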